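\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\icfd}{\textsc{EF-ICFD}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{Lowering Budgets: A Simpler Approximation Scheme for\\ Envy-Free Incomplete Connected Fair Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Envy-Free Incomplete Connected Fair Division}, agents with additive valuations are to receive disjoint connected sets of vertices of a graph, $p$ vertices in all, so that nobody prefers another agent's set. Ajaykrishnan and Lokshtanov (FSTTCS 2025) gave an Efficient Parameterized Approximation Scheme for this problem, with parameters $p$ and the number $\tau$ of agent types. We give a simpler one. After color coding, every agent picks a favorite bundle subject to one budget per type, and whenever an agent is envious, the budget of her type is lowered. Nothing about the values of the allocated items is guessed, and correctness rests on a single chain of inequalities. The algorithm is also faster: the exponent of $1/\eps$ drops from $\cO(\tau p^2)$ to $\cO(\tau)$.

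We also give a short proof, directly from \textsc{Multicolored Clique}, of their companion result that the exact problem is W[1]-hard on stars with unary valuations.
\end{abstract}

\section{Introduction}\label{sec:intro}

When offices or plots of land are divided, a share is useful only if it is in one piece. Bouveret et al.~\cite{BCEIP} modeled this by taking the items to be the vertices of a graph and requiring each share to be connected. Often the allocator also wants to hold some of the items back. For this situation, Gahlawat and Zehavi~\cite{GZ} introduced the incomplete variant, in which exactly $p$ vertices are handed out. We consider its envy-free version, \textsc{Envy-Free Incomplete Connected Fair Division} (\icfd).

Ajaykrishnan and Lokshtanov~\cite{AL} proved two theorems about \icfd. The exact problem is W[1]-hard parameterized by $p$ and the number of agents, even with unary valuations. On the other hand, the problem becomes fixed-parameter tractable if each agent accepts envy up to a factor $1+\eps$. The obstacle in the second theorem is one of scale. Rounding values is easy once one knows roughly how much each agent gets. With binary valuations, however, each agent has polynomially many possible scales, and trying all their combinations is too slow.

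\subsection{Our Contribution}

We give simpler proofs of both theorems. We start with the lower bound, for which our reduction uses no intermediate vector-sum problem. Here $A$ is the set of agents.

\begin{restatable}{theorem}{Hardness}\label{thm:hard}
With parameter $p+|A|$, \icfd\ is W[1]-hard already for instances in which the graph is a star and all values are written in unary.
\end{restatable}

Our main contribution is a new proof of the approximation scheme. We write $m$ for the number of vertices, $n$ for the number of agents, $\tau$ for the number of agent types, and $|\cI|$ for the length of the binary encoding of an instance $\cI$.

\begin{restatable}{theorem}{EPAS}\label{thm:epas}
Given an instance $\cI$ of \icfd\ in binary and $0<\eps\le 1/2$, a deterministic algorithm can find a valid $\eps$-envy-free allocation, or correctly report that no valid allocation is envy-free, in time
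\[
2^{\cO(p)}\,(p\tau)^{p}\,(p/\eps)^{\cO(\tau)}\,|\cI|^{\cO(1)}.
\]
In particular, the running time is at most $\left(\frac1\eps\log\frac p\eps\right)^{\cO(\tau p^2)}|\cI|^{\cO(1)}$.
\end{restatable}

The second bound is the one in~\cite{AL}, where values are at most exponential in $m$, so that $|\cI|=(mn)^{\cO(1)}$. For $\eps>1/2$ one runs the algorithm with $\eps=1/2$. As in~\cite{AL}, both theorems hold whether or not empty bundles are permitted.

Let us sketch the algorithm. Fix an unknown valid envy-free allocation. Color coding lets us reserve a private set of colors for each agent, so that the agents can choose bundles independently. For each type we maintain a \emph{budget}, which is an upper bound on the value of every bundle of the unknown allocation to that type. Each agent takes her favorite bundle among those that meet all the budgets, and so does at least as well as in the unknown allocation. If she is still noticeably envious, then her utility in the unknown allocation lies noticeably below her budget. That allocation is envy-free, so her value for \emph{every} bundle in it lies as far below. We may therefore lower her budget and repeat. Choosing a favorite bundle is a knapsack problem, and we solve it, overrunning the budgets slightly, by rounding relative to their current values.

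The proof in~\cite{AL} also uses color coding and also lowers one number at a time. Before doing so, it guesses a \emph{bucket profile}, which gives, for each agent and each color, the approximate ratio between her utility and her value for the allocated item of that color. It then defines when an allocation respects a profile, when it attains a target vector, and when a vertex is eligible, with special rules for zero and negligible values. Separate claims show that a suitable profile exists, that eligible vertices cause little envy, and that a target can be decreased safely. All of this is replaced here by inequality~\eqref{eq:key}, at the price of one extra index in a dynamic program that both proofs need. We also do without the reduction rule of~\cite{AL} that deletes agents.

\subsection{Related Work}

The closest work is~\cite{AL}, which contains the only earlier proofs of these theorems that we know. From it we take the assignment of colors to agents, the plan of approaching the agents' utilities from above, and the use of a \textsc{Graph Motif} subroutine. That plan was in turn inspired by the house allocation algorithm of Gan, Suksompong and Voudouris~\cite{GSV}. Color coding is due to Alon, Yuster and Zwick~\cite{AYZ}, and was used for the proportional version of the problem in~\cite{GZ}. Our subroutine combines the standard dynamic program for colorful connected subgraphs (see~\cite{SIKS,BFKN}) with knapsack rounding in the style of Ibarra and Kim~\cite{IK}. Rounding of this kind has been applied to envy before, for example by Caragiannis and Ioannidis~\cite{CI} with additive error. What we add is the observation that envy in the computed allocation itself shows which budget can be lowered.

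In the hardness proof, the layout of the star comes from~\cite{AL}, which builds on~\cite{GZ}: one agent counts vertices, and the others each hold one valuable leaf. Enforcing an equality through complementary weights is a familiar device in lower bounds for multidimensional knapsack~\cite{DKM,LSSSX}.

\section{Preliminaries}\label{sec:prelims}

We write $[k]=\{1,\dots,k\}$ and $[0,k]=\{0,\dots,k\}$. Logarithms are to base $2$, and vectors are added and compared coordinatewise. A vertex set is \emph{connected} if it is empty or induces a connected subgraph.

An instance $\cI=(G,A,\mathcal U,p)$ of \icfd\ consists of a graph $G$ on $m$ vertices, a set $A$ of $n$ agents, a family $\mathcal U$ of valuations $u_i\colon V(G)\to\mathbb Z_{\ge0}$ for $i\in A$, and an integer $p\in[m]$. (The case $p=0$ is trivial.) Valuations are additive, so $u_i(X)=\sum_{v\in X}u_i(v)$. An \emph{allocation} $\Pi=(\pi_i)_{i\in A}$ gives each agent $i$ a \emph{bundle} $\pi_i\subseteq V(G)$. It is
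\begin{itemize}
\item \emph{valid} if the bundles are connected, pairwise disjoint, and have $p$ vertices in total;
\item \emph{envy-free} if $u_i(\pi_j)\le u_i(\pi_i)$ for all $i,j\in A$;
\item \emph{$\eps$-envy-free} if $u_i(\pi_j)\le(1+\eps)\,u_i(\pi_i)$ for all $i,j\in A$.
\end{itemize}
The problem is to decide whether a valid envy-free allocation exists. We work in the \emph{optional} setting, where bundles may be empty. The \emph{mandatory} setting, where they may not, is covered by a remark after each theorem's proof.

Agents with the same valuation have the same \emph{type}. We denote the set of types by $\cA$, its size by $\tau$, and the valuation of type $a$ by $u_a$.

The only external result used by the algorithm is the construction of perfect hash families.

\begin{proposition}[Naor, Schulman and Srinivasan~\cite{NSS}; see also~\cite{Book}]\label{prop:hash}
Given a set $V$ of size $m$ and $p\in[m]$, one can compute in time $2^{\cO(p)}m^{\cO(1)}$ a family of maps $V\to[p]$ such that, for every $p$-element subset of $V$, some map in the family is injective on that subset.
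\end{proposition}

\section{W[1]-Hardness for the Parameter \texorpdfstring{$p+|A|$}{p+|A|}}\label{sec:hard}

This section is independent of the approximation scheme. We reduce from the following problem.

\begin{definition}
In \textsc{Multicolored Clique}, the input is a graph $H$ whose vertex set is partitioned into independent sets $V_1,\dots,V_k$. The question is whether $H$ has a clique on $k$ vertices.
\end{definition}

\begin{proposition}[{see~\cite[Chapter 13]{Book}}]\label{prop:mcc}
\textsc{Multicolored Clique} is W[1]-hard parameterized by $k$.
\end{proposition}

\subsection{The Reduction}

Let $V(H)=[N]$ and $r=\binom k2$. We may assume that $k\ge3$ and that $H$ has at least $r$ edges. Put $d=k(k-1)^2$ and build the following instance.

\begin{itemize}
\item The graph $G$ is a star. Its leaves are the edges of $H$, together with $d$ further leaves called \emph{prizes}.
\item The agents are a \emph{collector} $C$ and $d$ \emph{guards}, one for each triple $(\alpha,\beta,\gamma)\in[k]^3$ with $\beta\ne\alpha$ and $\gamma\ne\alpha$. We allow $\beta=\gamma$.
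\item $p=d+r+1$.
\item The collector values every vertex of $G$ at $1$.
\item Guard $(\alpha,\beta,\gamma)$ values every prize at $N$. She values an edge $xy$ of $H$ with $x\in V_\alpha$ at
\[
x\cdot\mathbf 1[y\in V_\beta]+(N-x)\cdot\mathbf 1[y\in V_\gamma],
\]
and all other vertices of $G$ at $0$.
\end{itemize}

\subsection{Proof of Correctness}

All values lie in $[0,N]$. Suppose that a set $E'\subseteq E(H)$ has exactly one edge between every two parts. Let $x_{\alpha\beta}$ be the endpoint in $V_\alpha$ of its edge between $V_\alpha$ and $V_\beta$. Then
\begin{equation}\label{eq:guard}
u_{(\alpha,\beta,\gamma)}(E')=N+x_{\alpha\beta}-x_{\alpha\gamma}.
\end{equation}

\begin{lemma}\label{lem:reduction}
The constructed instance has a valid envy-free allocation if and only if $H$ has a clique on $k$ vertices.
\end{lemma}

\begin{proof}
Given a clique, give its $r$ edges and the center of the star to the collector, and give one prize to each guard. This allocation is valid. The collector has the largest bundle, and by~\eqref{eq:guard} each guard values every bundle at exactly $N$. So nobody is envious.

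Conversely, let $\Pi$ be valid and envy-free. Since $p>|A|$, some bundle has at least two vertices. It contains the center, so every other bundle has at most one vertex. It belongs to the collector, who would otherwise be envious. Hence $\pi_C$ contains at least $p-d-1=r$ leaves. Moreover, each guard values her own bundle, and therefore also $\pi_C$, at no more than $N$.

For guard $(\alpha,\beta,\beta)$, each prize and each edge between $V_\alpha$ and $V_\beta$ is worth $N$, so $\pi_C$ contains at most one of these leaves. This holds for all $\alpha\ne\beta$, so a prize in $\pi_C$ would be its only leaf, which is impossible as $r\ge3$. Thus the leaves in $\pi_C$ are edges of $H$, at most one for each pair of parts, and by counting exactly one. Now~\eqref{eq:guard} gives $x_{\alpha\beta}\le x_{\alpha\gamma}$ for all $\beta,\gamma\ne\alpha$. So $x_{\alpha\beta}$ depends only on $\alpha$, and the edges in $\pi_C$ form a clique on $k$ vertices.
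\end{proof}

\Hardness*
\begin{proof}
The instance is a star with $p+|A|=\cO(k^3)$, and it can be written in unary in polynomial time. Apply Proposition~\ref{prop:mcc} and Lemma~\ref{lem:reduction}.
\end{proof}

The allocation built from a clique has no empty bundle, so the proof also covers the mandatory setting.

\section{Approximation Scheme for the Parameters \texorpdfstring{$p$ and $\tau$}{p and tau}}\label{sec:algo}

Fix an instance $\cI$ and $0<\eps\le1/2$. Let $K=\lceil3/\eps\rceil$ and $q=1+1/K$. Then $K\le4/\eps$ and $q^2\le1+3/K\le1+\eps$.

\begin{definition}
Let $\chi\colon V(G)\to[p]$ be a coloring and let $S\subseteq[p]$. An \emph{$S$-bundle} is a connected set of vertices that $\chi$ maps bijectively onto $S$. If $\cS=(S_i)_{i\in A}$ is a partition of $[p]$ into possibly empty parts, then an allocation \emph{respects} $(\chi,\cS)$ if $\pi_i$ is an $S_i$-bundle for every agent $i$.
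\end{definition}

Every allocation that respects $(\chi,\cS)$ is valid.

\begin{definition}
A \emph{budget vector} $b=(b_a)_{a\in\cA}$ consists of one positive rational number per type. A vertex set $X$ is \emph{within $b$} if $u_a(X)\le b_a$ for every type $a$.
\end{definition}

The first lemma lets an agent choose a favorite bundle if she may overrun the budgets by a factor $q$. Its proof is a routine dynamic program, given at the end of the section.

\begin{restatable}{lemma}{Choice}\label{lem:choice}
Given $\chi$, a set $S\subseteq[p]$, an agent $i$ and a budget vector $b$, one can do one of the following:
\begin{itemize}
\item find an $S$-bundle $B$ within $qb$ such that $u_i(B)\ge u_i(X)$ for every $S$-bundle $X$ within $b$, or
\item correctly report that no $S$-bundle is within $b$.
\end{itemize}
The time is $3^p(p/\eps)^{\cO(\tau)}$ times a polynomial in the encoding length of $\cI$ and $b$.
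\end{restatable}

The next lemma contains the main idea.

\begin{lemma}\label{lem:descent}
Given $(\chi,\cS)$, in time $3^p(p/\eps)^{\cO(\tau)}|\cI|^{\cO(1)}$ one can find an $\eps$-envy-free allocation that respects $(\chi,\cS)$, or correctly report that no envy-free allocation respects $(\chi,\cS)$.
\end{lemma}

\begin{proof}
Let $U=1+\max_{i\in A}u_i(V(G))$.

\smallskip\noindent\textit{Algorithm:} Set every budget $b_a$ to $U$, and repeat the following round.
\begin{enumerate}
\item For each agent $i$, apply Lemma~\ref{lem:choice} to $\chi$, $S_i$, $i$ and $b$, obtaining a bundle $\pi_i$. If some call returns no bundle, stop and report that no envy-free allocation respects $(\chi,\cS)$.
\item If $u_i(\pi_j)\le q^2u_i(\pi_i)$ for all $i,j\in A$, return $(\pi_i)_{i\in A}$.
\item Otherwise, pick $i,j$ with $u_i(\pi_j)>q^2u_i(\pi_i)$, and divide $b_a$ by $q$, where $a$ is the type of $i$.
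\end{enumerate}

\noindent\textit{Correctness:} A returned allocation respects $(\chi,\cS)$, and it is $\eps$-envy-free because $q^2\le1+\eps$. It remains to show that the algorithm does not stop in Step~1 if some envy-free allocation $\Pi^*$ respects $(\chi,\cS)$. We prove the following invariant:
\begin{center}
\emph{every bundle of $\Pi^*$ is within $b$.}
\end{center}
It holds initially. Suppose that it holds at the start of a round. Then, for each agent $i$, the set $\pi_i^*$ is an $S_i$-bundle within $b$. So Step~1 finds a bundle $\pi_i$, and $u_i(\pi_i)\ge u_i(\pi_i^*)$. If Step~3 is reached, with $i$, $j$ and $a$ as there, then for every agent $h$,
\begin{equation}\label{eq:key}
u_a(\pi_h^*)\;\le\;u_i(\pi_i^*)\;\le\;u_i(\pi_i)\;<\;\frac{u_i(\pi_j)}{q^2}\;\le\;\frac{b_a}{q}.
\end{equation}
The first inequality holds because $\Pi^*$ is envy-free, and the last because $\pi_j$ is within $qb$. So the invariant survives the update.

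\smallskip\noindent\textit{Running time:} In Step~3 the integer $u_i(\pi_j)$ is positive, so $1\le u_i(\pi_j)\le qb_a$. Hence a budget is divided only while it is at least $1/q$. Since $q^K\ge2$, each budget is divided at most $2+K\log U$ times. The number of rounds and the encoding length of $b$ are therefore polynomial in $1/\eps$ and $|\cI|$, and each round makes $n$ calls to Lemma~\ref{lem:choice}.
\end{proof}

To prove the theorem, we only need to list enough pairs $(\chi,\cS)$.

\EPAS*
\begin{proof}
Form $A'\subseteq A$ by taking $p$ agents of each type, or the whole type if it has fewer. Then $|A'|\le p\tau$.

\smallskip\noindent\textit{Algorithm:} For each coloring $\chi$ from Proposition~\ref{prop:hash} and each map $\sigma\colon[p]\to A'$, apply Lemma~\ref{lem:descent} with $S_i=\sigma^{-1}(i)$ for all $i\in A$. Output the first allocation found. If there is none, report that no valid allocation is envy-free.

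\smallskip
Any output allocation is valid and $\eps$-envy-free. Now suppose that $\Pi^*$ is valid and envy-free. At most $p$ of its bundles are nonempty, and permuting bundles among agents of one type preserves validity and envy-freeness. So we may assume that all nonempty bundles belong to agents of $A'$. Some $\chi$ in the family gives distinct colors to the $p$ allocated vertices. Let $\sigma$ send each color to the owner of the allocated vertex of that color. Then $\Pi^*$ respects $(\chi,\cS)$, so Lemma~\ref{lem:descent} finds an allocation.

There are at most $2^{\cO(p)}(p\tau)^pm^{\cO(1)}$ pairs $(\chi,\sigma)$, which gives the first time bound. For the second, let $z=\frac1\eps\log\frac p\eps$. Since $z\ge1/\eps\ge2$, we have $p\tau\le z^{p\tau}$ and $p/\eps\le z^{p+1}$. Hence $2^{\cO(p)}(p\tau)^p(p/\eps)^{\cO(\tau)}\le z^{\cO(\tau p^2)}$.
\end{proof}

In the mandatory setting, use only those $\sigma$ for which every $S_i$ is nonempty. Then no output bundle is empty. If a solution exists, then $n\le p$ and $A'=A$, and the map $\sigma$ chosen in the proof is among those used.

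It remains to prove the subroutine.

\Choice*
\begin{proof}
If $S=\emptyset$, return the empty set. Otherwise let $L=Kp$, and give each vertex $v$ a cost vector $c(v)$ with coordinates
\[
c_a(v)=\left\lfloor L\,u_a(v)/b_a\right\rfloor\qquad(a\in\cA).
\]
Write $c(X)=\sum_{v\in X}c(v)$, and call $X$ \emph{cheap} if $c(X)\in[0,L]^{\cA}$. Every set within $b$ is cheap. Conversely, a cheap $S$-bundle $X$ has at most $p$ vertices, so for each type $a$,
\[
u_a(X)\le\bigl(c_a(X)+|X|\bigr)\frac{b_a}{L}\le(L+p)\frac{b_a}{L}=qb_a.
\]
It therefore suffices to find a cheap $S$-bundle that maximizes $u_i$, or to determine that no $S$-bundle is cheap.

For $v\in V(G)$, a nonempty $T\subseteq S$ and $x\in[0,L]^{\cA}$, let $F(v,T,x)$ be the maximum of $u_i(X)$ over all $T$-bundles $X$ with $v\in X$ and $c(X)=x$, where $\max\emptyset=-\infty$. For $|T|=1$, this equals $u_i(v)$ if $T=\{\chi(v)\}$ and $x=c(v)$, and $-\infty$ otherwise. For $|T|\ge2$,
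\[
F(v,T,x)=\max\bigl\{F(v,T',x')+F(w,T\setminus T',x-x')\;:\;vw\in E(G),\ \emptyset\ne T'\subsetneq T,\ 0\le x'\le x\bigr\}.
\]
Indeed, two bundles realizing a finite term on the right have disjoint color sets and are joined by the edge $vw$, so their union is a $T$-bundle of cost $x$ containing $v$. In the other direction, given such a $T$-bundle, take a spanning tree of it and delete a tree edge $vw$ at $v$. The two pieces are bundles of the kind counted on the right.

We fill the table in order of increasing $|T|$, storing a maximizing bundle with each finite entry. We return the bundle of a largest entry $F(v,S,x)$, or report that there is none if all these entries are $-\infty$. There are at most $3^p$ pairs $(T,T')$, at most $(L+1)^{2\tau}$ pairs $(x,x')$, and at most $m^2$ pairs $(v,w)$. Since $L+1\le5p/\eps$, the time bound follows.
\end{proof}

\section{Concluding Remarks and Discussion}

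For a fixed number of types, the running time in Theorem~\ref{thm:epas} is polynomial in $1/\eps$. Values are integers, so with $U$ as in Lemma~\ref{lem:descent} and $\eps=1/(2U)$, every $\eps$-envy-free allocation is envy-free. This has two consequences. First, with unary valuations and a fixed number of types, the exact problem is fixed-parameter tractable in $p$. Second, by Theorem~\ref{thm:hard}, no scheme runs in time $f(p,\tau)\,(|\cI|/\eps)^{\cO(1)}$ with $f$ computable, unless $\mathrm{FPT}=\mathrm{W}[1]$. So the exponent of $1/\eps$ cannot be made an absolute constant.

Inequality~\eqref{eq:key} uses neither additivity nor the graph, since both enter the descent only through Lemma~\ref{lem:choice}. It would be interesting to know which other classes of valuations and constraints on bundles admit such a subroutine.

\end{document}
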